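\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cc{{\mathcal C}}
\def\T{{\mathbb T}}
\def\ve{\varepsilon}
\def\GW{\mathbf{GW}}
\def\harm{\mathrm{HARM}}
\def\hE{\widehat{E}}

\title{Dimension of harmonic measure in a Galton--Watson tree\\
by stochastic comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the $\lambda$-biased random walk on a leafless Galton--Watson tree
whose offspring number $\nu$ is non-constant with finite mean $m$. Lin proved
that the dimension $d_\lambda$ of its harmonic measure exceeds $E[\log\nu]$ for
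every $\lambda\in(0,m)$, and that $d_\lambda$ tends to $E[\log\nu]$ and to
$\log m$ at the two ends of this interval. We give a short proof that does not
use the explicit stationary measure. Its main step is to show that the escape
probability at any given level of the harmonic ray lies, in the stochastic
order, between that of the root and its size-biased version. The dimension drop
$d_\lambda<\log m$ follows from the same comparison.

\smallskip
\noindent{\bf AMS 2020 Classification Numbers.} 60J80, 60K37.
\end{abstract}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$, offspring distribution
$(p_k)_{k\geq0}$ and law $\GW$. Our standing assumptions are that $p_0=0$, that
no $p_k$ equals $1$, and that $m=\sum kp_k$ is finite. Vertices are labelled by
words in the usual way: a vertex $x$ has height $|x|$, parent $x_*$ and children
$x1,\ldots,x\nu(x)$, and $\T_x$ is the tree formed by $x$ and its descendants.
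We put $\nu=\nu(e)$.

The $\lambda$-biased random walk on $\T$ starts at $e$. At each step it chooses a
neighbor of its position, giving weight $\lambda$ to the parent (if there is one)
and weight $1$ to each child. We always take $0<\lambda<m$, so that the walk is
a.s.~transient by a theorem of Lyons~\cite{Ly90}. Erasing its loops leaves a ray
$\Xi=(\Xi_n)_{n\geq0}$, the harmonic ray, and the conditional law of $\Xi$ given
$\T$ is the harmonic measure. We use $P$ and $E$ for the joint law of the tree
and the walk, and set
\[
\harm(x):=P(\Xi_{|x|}=x\mid\T),\qquad x\in\T.
\]
Two rays that separate at height $n$ are declared to be at distance $\exp(-n)$.
For this metric, Lyons, Pemantle and Peres \cite{LPP95}, \cite[Section~5]{LPP96}
proved that the harmonic measure has a deterministic Hausdorff dimension
$d_\lambda$, given by
\begin{equation}
\label{eq:dim}
d_\lambda=\lim_{n\to\infty}-\frac1n\log\harm(\Xi_n)\qquad\mbox{a.s.},
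\end{equation}
and that $d_\lambda<\log m$. The analogous measure for $\lambda=0$, known as the
visibility measure, has dimension $E[\log\nu]$.

Ledrappier's question, recorded in \cite{LPP97} and in
\cite[Question~17.28]{LP-book}, was whether a positive bias always gives a larger
dimension than $\lambda=0$. Vir\'ag \cite[Corollary~7.2]{V2000} obtained the
weaker lower bound $-\log E[\nu^{-1}]$, and Lin \cite[Theorem~1]{Lin} settled the
question as follows.

\begin{theorem}[Lin]
\label{thm:main}
The inequality $d_\lambda>E[\log\nu]$ holds for every $\lambda\in(0,m)$. In
addition,
\[
\lim_{\lambda\to0^+}d_\lambda=E[\log\nu]\quad\mbox{ and }\quad
\lim_{\lambda\to m^-}d_\lambda=\log m.
\]
\end{theorem}

The proof in \cite{Lin} rests on an explicit stationary density for the Markov
chain $(\T_{\Xi_n})_{n\geq0}$. This density was suggested by the work of
A\"id\'ekon \cite{Aid}, and was found independently by Rousselin \cite{Rou}.
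Combined with an integrability estimate from \cite{Aid}, it yields a formula for
$d_\lambda$, which is then bounded from below with the help of the FKG inequality
and a second integrability estimate.

The purpose of this note is to prove Theorem~\ref{thm:main} without the density,
the formula or either estimate. Let $\beta$ and $\cc$ be the escape probability
and the effective conductance of $\T$, whose definitions are recalled in
Section~\ref{sec:esc}, and write
\[
\hE[Y]:=\frac{E[\beta Y]}{E[\beta]}
\]
for the expectation biased by $\beta$. All three assertions of the theorem will
be read off from one chain of inequalities, which also contains the dimension
drop.

\begin{proposition}
\label{prop:chain}
For $0<\lambda<m$,
\[
E[\log\nu]\;<\;E[\log(\lambda+\cc)]\;\leq\;d_\lambda\;\leq\;
\hE[\log(\lambda+\cc)]\;<\;\log m.
\]
\end{proposition}

The two outer inequalities come from Jensen's inequality and are proved in
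Section~\ref{sec:esc}. The new ingredient, in Section~\ref{sec:ray}, is the
following observation. If the tree is frozen outside $\T_x$, then $\harm(x)$ is a
nondecreasing function of the escape probability at $x$, while its ratio to that
probability is nonincreasing. In Section~\ref{sec:dim} we deduce the two inner
inequalities and the theorem. From earlier work we use only transience and the
limit \eqref{eq:dim} that defines $d_\lambda$. A final remark shows that the
existence of this limit also follows from the observation above.

Several ideas are borrowed. The use of $E[\log(\lambda+\cc)]$ as an intermediate
quantity, and its comparison with $E[\log\nu]$ by concavity, are due to Lin. The
telescoping product \eqref{eq:product} is a pathwise form of the cancellation
behind the dimension formulas of \cite{LPP95,Lin,Rou}. The truncation in the
proof of Lemma~\ref{lem:jensen} is a variant of \cite[Lemma~6.2]{LPP95}, a tool
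also used in \cite{Rou}. The $\beta$-biased law arises in the regeneration
construction of \cite{LPP96}.

Our method gives bounds only. The explicit density remains the way to compute
$d_\lambda$, and we do not address the question from \cite{LPP97} of whether
$d_\lambda$ is monotone in $\lambda$.

\section{Escape probabilities and two strict inequalities}
\label{sec:esc}

Given $\T$, let $\beta(x)$ be the probability that the walk started at $x$ never
hits $x_*$. To define $\beta(e)$, and for this purpose only, we attach an
auxiliary parent to the root. Then $\beta(x)$ is a function of $\T_x$ alone,
which we also denote by $\beta(\T_x)$. Since all the trees $\T_x$ are
a.s.~transient and $\lambda>0$, we have a.s.~$0<\beta(x)<1$ for all $x$. The
effective conductance of $\T_x$ is
\[
\cc(x):=\sum_{i=1}^{\nu(x)}\beta(xi)\leq\nu(x).
\]
We abbreviate $\beta=\beta(e)$ and $\cc=\cc(e)$. The following identities are
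standard:
\begin{equation}
\label{eq:basic}
\beta(x)=\frac{\cc(x)}{\lambda+\cc(x)}\quad\mbox{ and }\quad
\harm(xi)=\harm(x)\,\frac{\beta(xi)}{\cc(x)}.
\end{equation}
The first is a rearrangement of the one-step equation
$(\lambda+\nu(x))\beta(x)=\sum_i\big(\beta(xi)+(1-\beta(xi))\beta(x)\big)$.
For the second, note that $\Xi$ contains $xi$ exactly when the walk steps from
$x$ to $xi$ and never comes back to $x$. Summing over the time of this step shows
that $\harm(xi)/\beta(xi)$ does not depend on $i$, while
$\sum_i\harm(xi)=\harm(x)$.

Each step goes to the parent with probability at most $\lambda/(1+\lambda)$, so
the gambler's ruin formula gives $\beta\geq1-\lambda$. Note also that
$\log(\lambda+\cc)$ lies between $\log\lambda$ and $\log(\lambda+\nu)$. As
$m<\infty$, it is square integrable under both $E$ and $\hE$.

\begin{lemma}
\label{lem:jensen}
We have $E[\log\nu]<E[\log(\lambda+\cc)]$ and $\hE[\log(\lambda+\cc)]<\log m$.
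\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_\nu$ be the escape probabilities at the children of
$e$. Given $\nu$, they are independent copies of $\beta$. If $\beta$ were
a.s.~equal to a constant $b$, then \eqref{eq:basic} would give
$\nu=\lambda/(1-b)$ a.s., which is excluded. So neither $\beta$ nor $\cc$ is
constant, and the strict form of Jensen's inequality proves the second assertion:
\[
\hE[\log(\lambda+\cc)]<\log\hE[\lambda+\cc]=\log\frac{E[\cc]}{E[\beta]}=\log m.
\]

For the first assertion, consider
\[
W:=\frac{\nu\beta_1}{\beta_1+\cdots+\beta_\nu}
=\frac{\nu}{\lambda+\cc}\cdot\frac{\beta_1}{\beta}.
\]
By symmetry, $E[W]=1$. Choose $k\geq2$ with $p_k>0$. Given $\nu=k$, the equality
$W=1$ reads $(k-1)\beta_1=\beta_2+\cdots+\beta_k$. It cannot hold a.s., because
the two sides are independent and non-constant. Hence $E[\log W]<0$, and it is
enough to check that $E[\log(\beta_1/\beta)]\geq0$.

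For $\ve>0$, the variable $\log\frac{\beta_1+\ve}{\beta+\ve}$ has mean zero.
Since $\beta_1/\beta\leq\lambda+\cc$, it is bounded above by the integrable
variable $\log(\lambda+\nu)$. Letting $\ve\to0$ and applying Fatou's lemma gives
the required inequality.
\end{proof}

\section{The tree seen from the harmonic ray}
\label{sec:ray}

Let $x\in\T$ have ancestral line $e=x_0,x_1,\ldots,x_n=x$. Iterating the second
identity in \eqref{eq:basic}, and then substituting
$\cc(x_k)=\beta(x_k)(\lambda+\cc(x_k))$, we obtain two expressions for its
harmonic measure:
\begin{equation}
\label{eq:product}
\harm(x)=\prod_{k=1}^{n}\frac{\beta(x_k)}{\cc(x_{k-1})}
=\frac{\beta(x)}{\beta(e)}\prod_{k=0}^{n-1}\frac1{\lambda+\cc(x_k)}.
\end{equation}
Each of them accounts for one monotonicity property in the next lemma.

\begin{lemma}
\label{lem:compare}
For every $n\geq0$, the law of $\T_{\Xi_n}$ has the form
$g_n(\beta(T))\,\GW(\mathrm{d}T)$, where $g_n(b)$ is nondecreasing and $g_n(b)/b$
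is nonincreasing in $b\in(0,1)$. Consequently, for every nondecreasing function
$f\colon(0,1)\to[0,\infty)$,
\begin{equation}
\label{eq:compare}
E[f(\beta)]\leq E[f(\beta(\Xi_n))]\leq\hE[f(\beta)].
\end{equation}
\end{lemma}

\begin{proof}
Fix a word $x$ of length $n$ and work on the event $\{x\in\T\}$. For
$1\leq k\leq n$, let $s_k\geq0$ be the sum of the escape probabilities at the
siblings of $x_k$. Given $b\in(0,1)$, define
\[
b_n:=b,\qquad b_{k-1}:=\frac{b_k+s_k}{\lambda+b_k+s_k}\quad(k=n,\ldots,1),
\]
and
\[
h_x(b):=\prod_{k=1}^n\frac{b_k}{b_k+s_k}
=\frac{b}{b_0}\prod_{k=1}^n\frac1{\lambda+b_k+s_k}.
\]
Every $b_k$ increases with $b$. The first product therefore shows that $h_x(b)$
is nondecreasing, and the second that $h_x(b)/b$ is nonincreasing. For
$b=\beta(x)$ we have $b_k=\beta(x_k)$ by \eqref{eq:basic}, so
$\harm(x)=h_x(\beta(\T_x))$ by \eqref{eq:product}.

The event $\{x\in\T\}$ and the function $h_x$ are determined by the tree with the
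strict descendants of $x$ removed. Conditionally on this pruned tree, $\T_x$ has
law $\GW$. Thus, for any measurable $F\geq0$,
\[
E[F(\T_{\Xi_n})]
=E\bigg[\sum_{x\in\T,\,|x|=n}h_x(\beta(\T_x))F(\T_x)\bigg]
=E[g_n(\beta)F(\T)],
\]
where $g_n(b):=E\big[\sum_{x\in\T,\,|x|=n}h_x(b)\big]\leq m^n$. Both monotonicity
properties pass from the $h_x$ to $g_n$.

Finally, recall Chebyshev's association inequality: two monotone functions of one
real random variable have nonnegative covariance if they vary in the same
direction, and nonpositive covariance if they vary in opposite directions. We
apply it once under $E$ and once under $\hE$. Since $E[g_n(\beta)]=1$, we get for
bounded $f$
\[
E[f(\beta)]\leq E[g_n(\beta)f(\beta)]
=E[\beta]\,\hE\Big[\frac{g_n(\beta)}{\beta}f(\beta)\Big]
\leq E[\beta]\,\hE\Big[\frac{g_n(\beta)}{\beta}\Big]\,\hE[f(\beta)]
=\hE[f(\beta)].
\]
This is \eqref{eq:compare}, and monotone convergence extends it to unbounded $f$.
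\end{proof}

\section{Bounds on the dimension}
\label{sec:dim}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
By Lemma~\ref{lem:jensen}, only the two inner inequalities remain. The function
$f(b):=-\log(1-b)$ is positive and increasing on $(0,1)$, and \eqref{eq:basic}
gives
\[
\log(\lambda+\cc(x))=\log\lambda+f(\beta(x)).
\]
With $S_n:=\frac1n\sum_{k=0}^{n-1}f(\beta(\Xi_k))$, formula \eqref{eq:product}
becomes
\[
-\frac1n\log\harm(\Xi_n)
=\log\lambda+S_n+\frac{\log\beta(e)}{n}-\frac{\log\beta(\Xi_n)}{n}.
\]
The lower bound in \eqref{eq:compare}, applied to an indicator function, shows
that for every $\ve>0$,
\[
P\big(\log\beta(\Xi_n)\leq-\ve n\big)\leq P\big(\log\beta\leq-\ve n\big)
\longrightarrow0.
\]
Hence \eqref{eq:dim} implies that $\log\lambda+S_n\to d_\lambda$ in probability.
The upper bound in \eqref{eq:compare}, applied to $f^2$, gives
$E[S_n^2]\leq\hE[f(\beta)^2]<\infty$ for all $n$. So $(S_n)$ is uniformly
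integrable, and $\log\lambda+E[S_n]\to d_\lambda$. Applying \eqref{eq:compare} to
$f$ itself, we see that for every $n$,
\[
E[\log(\lambda+\cc)]\leq\log\lambda+E[S_n]\leq\hE[\log(\lambda+\cc)].
\]
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:chain} contains the inequality $d_\lambda>E[\log\nu]$. It
also gives
\[
\log\lambda<d_\lambda<\log m,
\]
whence the limit as $\lambda\to m^-$. For $\lambda<1$, the bounds $\cc\leq\nu$
and $1-\lambda\leq\beta\leq1$ yield
\[
E[\log\nu]<d_\lambda\leq\hE[\log(\lambda+\nu)]
\leq\frac{E[\log(\lambda+\nu)]}{1-\lambda}
\leq\frac{E[\log\nu]+\lambda}{1-\lambda},
\]
whence the limit as $\lambda\to0^+$.
\end{proof}

\medskip
\noindent{\bf Remark.} We have quoted \eqref{eq:dim} from \cite{LPP96}, where it
is obtained by means of regeneration times. It can also be recovered from
Lemma~\ref{lem:compare}, whose proof did not use it.

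The two monotonicity properties imply $b\,g_n(b')\leq g_n(b)$ for all
$b,b'\in(0,1)$. Integrating either variable against the law of $\beta$, we find
\[
b\leq g_n(b)\leq1/E[\beta].
\]
The averages $\frac1n\sum_{k<n}g_k(\beta(T))$ thus have a weak limit point $g$ in
$L^2(\GW)$, and $g$ is a bounded, a.e.~positive probability density. By
\eqref{eq:basic}, $(\T_{\Xi_n})_{n\geq0}$ is a Markov chain with kernel
\[
QF(T)=\frac{\sum_i\beta(T_i)F(T_i)}{\sum_i\beta(T_i)},
\]
where $i$ runs over the children of the root. For bounded $F$ we have
$E[g_k(\beta)\,QF(\T)]=E[g_{k+1}(\beta)F(\T)]$, so $\mu:=g\cdot\GW$ is stationary
for $Q$.

From here the argument follows \cite[Section~5]{LPP95}. If
$Q\mathbf{1}_A=\mathbf{1}_A$ a.e., then
$\mathbf{1}_A(\T_1)=\mathbf{1}_A(\T)=\mathbf{1}_A(\T_2)$ a.s.~on $\{\nu\geq2\}$,
and the independence of $\T_1$ and $\T_2$ forces $\GW(A)\in\{0,1\}$. The chain
started from $\mu$ is therefore ergodic. By \eqref{eq:product},
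$-\log\harm(\Xi_n)$ is the sum over $k<n$ of the terms
$\log(\cc(\Xi_k)/\beta(\Xi_{k+1}))$. These terms are nonnegative, and their mean
under $\mu$ is at most $\int\log\nu\,\mathrm{d}\mu<\infty$, because a law on
$\nu$ points has entropy at most $\log\nu$. Birkhoff's theorem now shows that the
limit in \eqref{eq:dim} exists and is constant for $\mu$-a.e.~tree, hence for
$\GW$-a.e.~tree.

\end{document}
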